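# A short proof that Poincaré–Sobolev minimizers exist on smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benguria, Vallejos and Van Den Bosch proved that the scale-invariant Poincaré–Sobolev inequality has a minimizer on every bounded $C^3$ domain in $\mathbb R^d$, $d\ge2$. We give a short proof that uses no curvature expansion and no Euler–Lagrange equation, and that works for $C^1$ domains. A separate section gives short proofs of their results on rectangles, cubes and the right isosceles triangle, and proves their conjecture on the square.

## 1. Introduction

Let $d\ge2$ and $q=2+4/d$. For a real function $0\neq u\in H^1(\Omega)$ put
$$
J_\Omega(u)=\frac{\int_\Omega|\nabla u|^2\,\big(\int_\Omega u^2\big)^{2/d}}{\int_\Omega|u|^q}.
$$
Let $G_d=\inf J_{\mathbb R^d}$ be the sharp Gagliardo–Nirenberg constant. For a bounded domain $\Omega$, with $u_\Omega$ the mean of $u$, let
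$$
G(\Omega)=\inf_{u\ \mathrm{nonconstant}}\frac{\int_\Omega|\nabla u|^2\,\big(\int_\Omega u^2\big)^{2/d}}{\int_\Omega|u-u_\Omega|^q}
=\inf_{u_\Omega=0}J_\Omega(u).
$$
The two infima agree because subtracting the mean does not increase the $L^2$ norm. The quotient $J$ is invariant under similarities of $\mathbb R^d$ and under multiplication of $u$ by a constant. Gluing $N$ congruent copies of $\pm u$ multiplies it by $N^{2/d}$. In particular, the constant of a half-space is $2^{-2/d}G_d$.

### Known results

The main theorem of Benguria, Vallejos and Van Den Bosch [3, Theorems 1.1 and 3.1] states that, for a bounded $C^3$ domain, $G(\Omega)<2^{-2/d}G_d$ and $G(\Omega)$ is attained. To my knowledge, theirs is the only proof so far.

It follows the scheme of Aubin [1] and Brezis–Nirenberg [6], suggested in this setting by R. Frank. The whole-space optimizer is concentrated at a boundary point of positive mean curvature, and each of the three integrals is expanded to first order with a remainder estimate. The sign of the resulting coefficient comes from the Euler–Lagrange equation, the Pohozaev identity and a further weighted identity. Compactness comes from a two-scale localization on a lattice, averaged over translations.

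Curvature expansions are also used for the related problems in [5, 7, 8].

### What is new

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a bounded $C^1$ domain. Then $G(\Omega)<2^{-2/d}G_d$, and $G(\Omega)$ is attained.*

This contains Theorems 1.1 and 3.1 of [3]. We keep the classical scheme and test function, but we do not expand the quotient. A truncation argument and Fatou's lemma show that, at suitable scales, the ratio $\int|\nabla u|^2/\int|u|^q$ is smaller on the domain than on $\mathbb R^d$. A crude bound on the remaining factor $\int u^2$ then gives the strict inequality.

Apart from textbook facts on Sobolev spaces, the proof uses only the following classical result, which [3] also uses. It is due to Weinstein [11]; see [4] for regularity and decay.

> **Fact.** The constant $G_d$ is positive. It is attained by a positive, radial, nonincreasing function $Q\in C^1(\mathbb R^d)\cap H^1(\mathbb R^d)$ that decays exponentially.

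Section 2 is the entire proof of Theorem 1. Section 3 is a supplement that treats the polyhedral examples of [3].

**Theorem 2.**

*(a) $G(\Omega)$ is attained for the rectangle $(0,1/b)\times(0,b)$ if $b^2>8\pi^2/(3G_2)$, and for the cube $(0,1)^d$ if $d\ge10$.*

*(b) For the right isosceles triangle $T$, we have $G(T)=G_2/8$, and it is not attained.*

*(c) For the square $S$, we have $G(S)=G_2/4$, and it is not attained.*

Parts (a) and (b) are from [3]. Our proofs avoid its compactness theorem for curvilinear polygons and its numerically computed value of $G_{10}$. Part (c) was conjectured in [2] and left open in [3]. I know of no earlier proof.

## 2. Proof of Theorem 1

Multiply $Q$ by a constant so that $\int_{\mathbb R^d}|\nabla Q|^2=\int_{\mathbb R^d} Q^q$, and set
$$
M=\int_{\mathbb R^d} Q^2,\qquad \rho=|\nabla Q|^2-Q^q .
$$
Then $G_d=M^{2/d}$, and $\rho$ is radial and continuous with $\int_{\mathbb R^d}\rho=0$. Write $B_r=\{|x|<r\}$, $x=(x',x_d)$ and $H=\{x_d>0\}$.

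**Step 1. The integral of $\rho$ over each $B_r$ is negative.** The truncation $v=\min(Q,Q(r))$ satisfies $\int v^2\le M$ and $J_{\mathbb R^d}(v)\ge M^{2/d}$. Hence $\int|\nabla v|^2\ge\int v^q$, that is,
$$
\int_{|x|>r}\rho\ \ge\ Q(r)^q\,|B_r|>0 .
$$
So $\int_{B_r}\rho<0$ for all $r>0$. In polar coordinates this says that
$$
w(x):=-\int_0^1\rho(tx)\,t^{d-1}\,dt>0\qquad(x\ne0).\tag{1}
$$

**Step 2. Placing the domain.** Enclose $\Omega$ in a ball whose boundary touches $\partial\Omega$. After a similarity, $0\in\partial\Omega$ and $\Omega\subset\{|x|^2<x_d\}$. Thus
$$
\lambda\Omega\subset\{x_d>|x|^2/\lambda\}\subset H\qquad(\lambda>0).
$$
Since $\Omega$ is $C^1$ and lies in $H$, its tangent half-space at $0$ is $H$. Therefore
$$
\text{every }x\in H\text{ lies in }\lambda\Omega\text{ for all large }\lambda.\tag{2}
$$
For $\lambda\ge1$, the set $\lambda\Omega$ misses $\{1<|x'|<2,\ 0<x_d<1/\lambda\}$. This is a subset of $H$ on which $Q\ge Q(3)>0$. Hence, with $c>0$ independent of $\lambda$,
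$$
\int_{\lambda\Omega}Q^2\le\frac M2-\frac c\lambda.\tag{3}
$$

**Step 3. Choosing the scale.** We claim that
$$
\int_{\lambda\Omega}|\nabla Q|^2<\int_{\lambda\Omega}Q^q\quad\text{for some arbitrarily large }\lambda.\tag{4}
$$
By (1), Fubini's theorem and a change of variables,
$$
\int_{\lambda\Omega}w=-\int_0^\lambda\Big(\int_{s\Omega}\rho\Big)\frac{ds}{s}.
$$
If (4) fails, then $\int_{s\Omega}\rho\ge0$ for all $s$ beyond some $\lambda_0$. So $\int_{\lambda\Omega}w$ is nonincreasing for $\lambda\ge\lambda_0$. By (2) and Fatou's lemma,
$$
\int_Hw\le\int_{\lambda_0\Omega}w<\infty .
$$
This is impossible, because $w>0$ on $H$ and $\lambda_0\Omega$ is a bounded subset of $H$.

**Step 4. The strict inequality.** The mean $m$ of $Q$ over $\lambda\Omega$ is $O(\lambda^{-d})$, since $Q\in L^1$. By convexity, $|Q-m|^q\ge Q^q-qmQ^{q-1}$. Also $Q^{q-1}\in L^1$, and $\int_{\lambda\Omega}Q^q\to\int_HQ^q>0$ by (2). Hence
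$$
\int_{\lambda\Omega}|Q-m|^q\ge\big(1-O(\lambda^{-d})\big)\int_{\lambda\Omega}Q^q .
$$
For large $\lambda$ as in (4), this and (3) give
$$
G(\Omega)\le J_{\lambda\Omega}(Q-m)\le\big(1+O(\lambda^{-d})\big)\Big(\frac M2-\frac c\lambda\Big)^{2/d}<\Big(\frac M2\Big)^{2/d}=2^{-2/d}G_d .
$$
The strict inequality holds because $d\ge2$, so that $\lambda^{-d}=o(1/\lambda)$.

**Step 5. Compactness.** This is the standard partition-of-unity argument going back to [1]. We arrange it as Mukherjee and Sarkar do for the Dirichlet problem [8, Proposition 2.3].

By Step 4 we can fix $\varepsilon>0$ such that
$$
k:=(1+\varepsilon)^{-2}\,2^{-2/d}G_d>G(\Omega).
$$
Each point of $\overline\Omega$ has a neighbourhood $U$ such that $J_\Omega(v)\ge k$ for every nonzero $v\in H^1(\Omega)$ vanishing outside a compact subset of $U$. At an interior point, extend $v$ by zero. At a boundary point, choose coordinates and $U$ so that $\Omega\cap U=\{x_d>h(x')\}\cap U$ with $|\nabla h|\le\varepsilon$. Put $\tilde v(x',t)=v(x',h(x')+|t|)$, extended by zero to $\mathbb R^d$. Passing from $v$ to $\tilde v$ doubles $\int v^2$ and $\int|v|^q$, and multiplies $\int|\nabla v|^2$ by at most $2(1+\varepsilon)^2$. So $J_{\mathbb R^d}(\tilde v)\ge G_d$ gives $J_\Omega(v)\ge k$.

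Take finitely many smooth functions $\theta_i$, each compactly supported in such a neighbourhood, with $\sum\theta_i^2=1$ on $\overline\Omega$. For $u\in H^1(\Omega)$ with $\|u\|_2=1$, put $M_i=\|\theta_iu\|_2^2$ and $E_i=\|\nabla(\theta_iu)\|_2^2$. Then $\sum M_i=1$. Since $\sum\theta_i\nabla\theta_i=0$, we also have $\sum E_i\le\|\nabla u\|_2^2+C$, where $C=\sup\sum|\nabla\theta_i|^2$. The triangle inequality in $L^{q/2}$, the local bound and Hölder's inequality give
$$
k^{2/q}\|u\|_q^2\le k^{2/q}\sum_i\|\theta_iu\|_q^2\le\sum_iE_i^{2/q}M_i^{1-2/q}\le\big(\|\nabla u\|_2^2+C\big)^{2/q}.
$$
As $\|\nabla u\|_2^2=J_\Omega(u)\|u\|_q^q$, this means that
$$
\big(k-J_\Omega(u)\big)\,\|u\|_q^q\le C .
$$

Now let $(u_n)$ be a minimizing sequence with mean zero and $\|u_n\|_2=1$. Since $k>G(\Omega)$, it is bounded in $L^q$, and hence in $H^1$. The exponent $q$ is Sobolev-subcritical. By the Rellich–Kondrachov theorem, a subsequence converges weakly in $H^1$ and strongly in $L^2$ and $L^q$. Its limit $u$ has mean zero, $\|u\|_2=1$ and $J_\Omega(u)\le G(\Omega)$. So $u$ is a minimizer. ∎

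## 3. Supplement: proof of Theorem 2

### 3.1. Rectangles and cubes

Near any point of a closed box, at most $d$ reflections give the local bound $J_\Omega(v)\ge G_d/4$. So Step 5, with $k=G_d/4$, gives a minimizer whenever $G(\Omega)<G_d/4$.

On the rectangle we use $u=\cos(\pi x_2/b)$, as in [3]. It has $J(u)=2\pi^2/(3b^2)$, which proves the first claim of (a).

On the cube take $u=\cos\pi x_1+\cos\pi x_2$. Then $\|u\|_2=1$, $\|\nabla u\|_2^2=\pi^2$ and $\|u\|_1=8/\pi^2$. Hölder's inequality gives $1\le\|u\|_1^{q-2}\|u\|_q^q$, so
$$
G(\Omega)\le A_d:=\pi^2(8/\pi^2)^{4/d}.
$$
For $d\geq3$, the sharp Sobolev inequality [1, 10] reads $\|\nabla f\|_2^2\ge S_d\|f\|_{2d/(d-2)}^2$ on $\mathbb R^d$, with $S_d$ as below. With Hölder's inequality it gives
$$
G_d\ge S_d=\pi d(d-2)\Big(\frac{\Gamma(d/2)}{\Gamma(d)}\Big)^{2/d}\ge\frac{\pi e(d-2)}2 .
$$
The last bound follows by integrating $(\log\Gamma)'(t)<\log t$ over $[d/2,d]$. It remains to check that $A_d<S_d/4$:

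- For $d=10$: $A_{10}<9.08<9.16<20\pi/15120^{1/5}=S_{10}/4$.
- For $d=11$: $A_{11}<9.15<9.6<9\pi e/8$.
- For $d\ge12$: $A_d<\pi^2<10\pi e/8$.

This proves (a). ∎

### 3.2. The triangle

From now on $d=2$. Write $W=1/J$, with $W(0)=0$. We need two observations.

First, if $\Omega$ is a convex polygon with an angle $\alpha$, then
$$
0<G(\Omega)\le\frac{\alpha}{2\pi}G_2.\tag{5}
$$
Positivity follows from the embedding $W^{1,1}\subset L^2$ applied to $u^2$, together with Poincaré's inequality. For the upper bound, place the vertex at $0$ and let $\lambda\to\infty$ in $J_{\lambda\Omega}(Q-m)$, treating the mean as in Step 4.

Second, for $f\in H^1(D)$,
$$
\begin{aligned}
W_D(f)&<8/G_2&&\text{if $D$ is a right isosceles triangle and $f=0$ on a leg},\\
W_D(f)&<4/G_2&&\text{if $D$ is a square and $f=0$ on two adjacent sides}.
\end{aligned}\tag{6}
$$
To see this for $f\ne0$, reflect $|f|$ repeatedly around the vertex opposite the side or sides where it vanishes. The 8 (respectively 4) copies form a compactly supported $F\in H^1(\mathbb R^2)$, and $J(F)\ge G_2$. If equality held, $F\geq0$ would solve $-\Delta F+\mu^2F=\nu F^3$ weakly, with $\mu,\nu>0$. Testing with $e^{\mu x_1}$ would give $\int F^3e^{\mu x_1}=0$, a contradiction.

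The use of even and odd parts, and their separate bounds on the triangle, come from [3]. The following lemma replaces the variational analysis made there.

**Lemma 3.** *Let $\sigma$ be an isometric involution of a convex polygon. Let $u\in H^1$ have mean zero, and let $u_e,u_o$ be its even and odd parts under $\sigma$. Then $W(u)\le W(u_e)+W(u_o)$.*

*Proof.* We may assume that $u_e,u_o\ne0$ and $\|\nabla u\|_2\|u\|_2=1$. Put $s=\|\nabla u_e\|_2\|u_e\|_2$ and $t=\|\nabla u_o\|_2\|u_o\|_2$. Orthogonality and Cauchy–Schwarz give $s+t\le1$.

It follows that $(s^{-2}-1)(t^{-2}-1)\ge9$. Indeed, this product decreases in $s$ and $t$, and equals $1+2/(st)$ when $s+t=1$. By the AM–GM inequality,
$$
W(u)=\int\big(u_e^4+u_o^4+6u_e^2u_o^2\big)\le\int\big(s^{-2}u_e^4+t^{-2}u_o^4\big)=W(u_e)+W(u_o).\qquad∎
$$

*Proof of (b).* The axis of symmetry cuts $T$ into two triangles similar to $T$. Let $u$ have mean zero, and split it under reflection in this axis. On each half, $u_e$ has mean zero and $u_o$ vanishes on a leg. By Lemma 3 and (6),
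$$
W_T(u)<\frac1{2G(T)}+\frac4{G_2}.
$$
Taking the supremum over $u$ gives $1/G(T)\le8/G_2$, so $G(T)=G_2/8$ by (5). The display now reads $W_T(u)<1/G(T)$, so there is no minimizer. ∎

### 3.3. The square

We need one more estimate, and its constant need not be sharp.

**Lemma 4.** *Let $D$ be a square. Let $f\in H^1(D)$ vanish on two adjacent sides, and let $g\in H^1(D)$ vanish on the other two. Then*
$$
9\int_Df^2g^2\le\|\nabla f\|_2^2\|g\|_2^2+\|\nabla g\|_2^2\|f\|_2^2 .
$$

*Proof.* We treat one variable at a time, as in the classical proof of Ladyzhenskaya's inequality. We use Sz.-Nagy's inequalities [9] for $\phi\in H^1(\mathbb R)$:
$$
\int\phi^4\le\frac1{\sqrt3}\|\phi\|_2^3\|\phi'\|_2,\qquad \int\phi^6\le\frac4{\pi^2}\|\phi\|_2^4\|\phi'\|_2^2 .
$$
They also hold for $\phi\in H^1(-1,1)$ with $\phi(-1)=-\phi(1)$. Indeed, $|\phi|$ then extends periodically and has a zero, so we can take one period starting at that zero and extend by $0$.

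Let $a,b\in H^1(0,1)$ satisfy $a(1)=b(0)=0$ and $\|a\|_2=\|b\|_2=1$. Put $K=(\|a'\|_2^2+\|b'\|_2^2)^{1/2}$. The function defined by $\phi(\pm t)=a(t)\pm b(t)$ for $0\le t\le1$ is of the above type, with $\|\phi\|_2^2=4$ and $\|\phi'\|_2^2=2K^2$. Since $(a+b)^4+(a-b)^4\ge16a^2b^2$, we obtain
$$
\int_0^1a^2b^2\le\frac K{\sqrt6},\qquad\int_0^1(a+b)^6\le\frac{128}{\pi^2}K^2.\tag{7}
$$

By scaling we may assume that $D=(0,1)^2$ and $\|f\|_2=\|g\|_2=1$, with $f=0$ on the top and right sides. Put
$$
E_j=\int_D\big(|\partial_jf|^2+|\partial_jg|^2\big),\qquad a(y)=\|f(\cdot,y)\|_2,\qquad b(y)=\|g(\cdot,y)\|_2 .
$$
These $a,b$ satisfy the hypotheses of (7), with $K^2\le E_2$.

For almost every $y$ with $a(y)b(y)\ne0$, apply the first inequality of (7) to $f(\cdot,y)/a(y)$ and $g(\cdot,y)/b(y)$. This gives
$$
\int_0^1f^2g^2\,dx\le\frac{ab\max(a,b)}{\sqrt6}\Big(\int_0^1\big(|\partial_1f|^2+|\partial_1g|^2\big)dx\Big)^{1/2},
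$$
which is trivially true when $ab=0$. By AM–GM, $ab\max(a,b)\le\frac4{27}(a+b)^3$. Integrate in $y$, and use Cauchy–Schwarz and the second inequality of (7):
$$
\int_Df^2g^2\le\frac4{27\sqrt6}\cdot\frac{\sqrt{128}}\pi\sqrt{E_1E_2}\le\frac{16}{27\sqrt3\,\pi}(E_1+E_2)\le\frac{E_1+E_2}9 .
$$
The last step uses $27\sqrt3\,\pi>144$. ∎

*Proof of (c).* Let $S=(-1,1)^2$ and let $u$ have mean zero. Write $u=v_1+v_2+z$, where $v_1$ is even in each variable, $v_2$ is odd in each variable, and $z(-x)=-z(x)$. Apply Lemma 3 first to $x\mapsto-x$ and then to $x_1\mapsto-x_1$. This gives
$$
W_S(u)\le W_S(v_1)+W_S(v_2)+W_S(z).
$$
On the quarter $(0,1)^2$, the function $v_1$ has mean zero and $v_2$ vanishes on two adjacent sides. So $W_S(v_1)\le1/(4G(S))$, and $W_S(v_2)<1/G_2$ by (6).

Next write $z=f+g$, with $f$ even and $g$ odd under reflection in one diagonal. Under reflection in the other diagonal, $f$ is odd and $g$ is even. The diagonals cut $S$ into four triangles. Take one of them and extend $f,g$ evenly across its hypotenuse. This produces a square $D$ on which $f,g$ satisfy the hypotheses of Lemma 4.

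The test function $(1+|x|^2)^{-2}$ gives
$$
G_2\le\frac{(4\pi/5)(\pi/3)}{\pi/7}=\frac{28\pi}{15}<6,
$$
so $6/9<4/G_2$. Use (6) for $f^4$ and $g^4$, and Lemma 4 for the cross term:
$$
\begin{aligned}
\int_Sz^4&=2\int_D\big(f^4+g^4+6f^2g^2\big)\\
&\le\frac8{G_2}\int_D\big(|\nabla f|^2+|\nabla g|^2\big)\int_D\big(f^2+g^2\big)
=\frac2{G_2}\int_S|\nabla z|^2\int_Sz^2 .
\end{aligned}
$$
Thus $W_S(z)\le2/G_2$, and altogether
$$
W_S(u)<\frac1{4G(S)}+\frac3{G_2}.
$$
Taking the supremum gives $G(S)\ge G_2/4$, and equality holds by (5). The last display then reads $W_S(u)<1/G(S)$, so there is no minimizer. ∎
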